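\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\qGq}{\langle\bar qg_s\sigma Gq\rangle}
\begin{document}
\begin{center}
{\large\bf Next-to-leading order analysis of the scalar hidden charm and hidden bottom tetraquark states with the QCD sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the complete $\mathcal O(\alpha_s)$ corrections, with exact heavy quark mass dependence, to both the perturbative term and the quark condensate term in the QCD sum rules for the axial-axial and vector-vector type scalar $Q\bar Qu\bar d$ tetraquark states, and estimate their effect on the masses. The calculation rests on an identity which reduces the four-quark correlation function to products of meson correlation functions with the weights $\frac12,\frac14,\frac14$. The identity also yields a positive spectral density without poles which reproduces these terms, apart from one small annihilation diagram.
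\end{abstract}

\section{Introduction}

The Belle collaboration found two charged structures, the $Z(4050)$ and $Z(4250)$, in the $\pi^+\chi_{c1}$ spectrum in 2008 \cite{Belle}. Ten years later the LHCb collaboration reported evidence for the $Z_c(4100)$ in the $\eta_c\pi^-$ spectrum, with $J^P=0^+$ or $1^-$ \cite{LHCb}. If these structures are resonances they contain at least four quarks, and they are candidates for scalar tetraquark states.

In Ref.~\cite{Wang09}, Wang applied the QCD sum rules \cite{SVZ,RRY} to the $C\gamma_\mu-C\gamma^\mu$ and $C\gamma_\mu\gamma_5-C\gamma^\mu\gamma_5$ type scalar currents. He obtained the masses $4.36\pm0.18$ and $4.56\pm0.14$ GeV in the $c\bar cq\bar q$ channel, and $11.14\pm0.19$ and $11.38\pm0.13$ GeV in the $b\bar bq\bar q$ channel. In Refs.~\cite{Wang19}, he added the gluon condensate and a prescription for the energy scale. All the Wilson coefficients in these works are of leading order (LO).

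In Ref.~\cite{Narison}, Albuquerque et al estimated the radiative corrections by assuming that the four-quark spectral density is a convolution of two bilinear ones. This omits gluon exchange between the bilinears. Complete next-to-leading order (NLO) perturbative terms were obtained by Groote et al for massless quarks \cite{Groote}, and by Wu et al for the fully heavy and the $1^+$ hidden charm currents \cite{Wu}. To our knowledge the complete NLO term is not available for the scalar $Q\bar Qq\bar q$ currents, and the NLO coefficient of $\qq$ is not available for any hidden charm tetraquark current. The need for such coefficients was stressed recently, for pentaquark states, in Ref.~\cite{Wang26}.

The meaning of these sum rules is also disputed. In Ref.~\cite{LMS}, Lucha, Melikhov and Sazdjian argued that the $\mathcal O(1)$ and $\mathcal O(\alpha_s)$ terms cancel against two-meson states (see also Ref.~\cite{Kondo}). They showed this explicitly for the direct correlation functions of singlet-singlet currents. For the quark-exchange contributions, which every diquark-antidiquark current has, they relied on an analysis of Landau singularities, which Wang rejects \cite{Wang19}.

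Here we obtain both missing NLO coefficients, and express the quark-exchange contributions through meson correlation functions without using the Landau equations. Two of our tools are borrowed. The splitting of NLO diagrams into one-line and two-line blocks in coordinate space is from Ref.~\cite{Groote}. The use of color conservation to write one-gluon effects as a sum over pairs is familiar from the baryon-meson mass inequalities \cite{Nussinov} and from the dipole formalism \cite{CS}. Combining them lets us take all the massive two-loop input from ordinary meson spectral densities.

Section 2 contains the derivation of the sum rules, section 3 the numerical estimates and their interpretation, and section 4 our conclusion.

\section{QCD sum rules for the scalar tetraquark states at next-to-leading order}

We study the currents of Ref.~\cite{Wang09},
\begin{align}
J&=\epsilon^{ijk}\epsilon^{imn}\,u_j^TC\gamma_\mu Q_k\;\bar Q_m\gamma^\mu C\bar d_n^T\,,\nonumber\\
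\eta&=\epsilon^{ijk}\epsilon^{imn}\,u_j^TC\gamma_\mu\gamma_5Q_k\;\bar Q_m\gamma_5\gamma^\mu C\bar d_n^T\,,
\end{align}
with the term proportional to $\langle\bar QQ\rangle\bar du$ subtracted. At Euclidean distance $r=|x|>0$ the correlation function is
\begin{equation}
G(r)=\langle J(x)J^\dagger(0)\rangle=\int ds\,\rho_+(s)D_s(r)\,,\qquad D_s(r)=\frac{\sqrt s\,K_1(\sqrt s\,r)}{4\pi^2r}\,.
\end{equation}
The chiral rotation $u\to i\gamma_5u$, $d\to-i\gamma_5d$ turns $J$ into $\pm\eta$ and reverses the sign of $\qq$. For $m_u=m_d=0$, the spectral densities $\rho_+$ of $J$ and $\rho_-$ of $\eta$ therefore have the form
\begin{equation}
\rho_\pm=\rho_0\pm\rho_3+\rho_{H\pm}\,,
\end{equation}
where $\rho_0$ is perturbative, $\rho_3\propto\qq$, and $\rho_{H\pm}$ contains the higher condensates. We write $\kappa=C_F\alpha_s/\pi$ with $C_F=4/3$, and $m$ for the pole mass of $Q$. Unless stated otherwise the scale is $\mu=m$, where the $\overline{\rm MS}$ mass is $\bar m=m(1-\kappa)$.

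We first treat the diagrams in which all quark lines run from $0$ to $x$. The argument holds for any local color singlet current
\begin{equation}
O=c_{a_1\cdots a_n}\,\theta_{\alpha_1\cdots\alpha_n}\,\psi_1^{a_1\alpha_1}\cdots\psi_n^{a_n\alpha_n}
\end{equation}
made of distinguishable fields with arbitrary masses. Each $\psi_i$ is a quark field, with color generator $T_i^a=t^a$, or a charge conjugate field, with $T_i^a=-(t^a)^T$. The Dirac Feynman rules are the same in both cases. Define
\begin{equation}
w_{ij}=-\frac{\langle c|T_i\cdot T_j|c\rangle}{C_F\langle c|c\rangle}\,,\qquad\text{so that}\qquad\sum_{j\ne i}w_{ij}=1\,,\label{w}
\end{equation}
because $\sum_jT_j^a|c\rangle=0$ and $T_i^2=C_F$.

We regularize the gluon propagator by a Pauli-Villars subtraction. At $\mathcal O(\alpha_s)$ and $x\neq0$ this regulates all divergences, and it preserves the Fierz identities and the non-singlet Ward identities. Let $G_{\rm free}$ be the free diagram, $\Sigma_i$ the diagram with a self-energy and mass counterterm on line $i$, and $E_{ij}$ the diagram with a gluon between lines $i$ and $j$. Their color factors $1$, $C_F$ and $-T_i\cdot T_j$ are removed. Then Eq.~(\ref{w}) gives
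\begin{align}
\frac{\langle O(x)O^\dagger(0)\rangle}{\langle c|c\rangle}
&=G_{\rm free}+C_F\sum_i\Sigma_i+C_F\sum_{i<j}w_{ij}E_{ij}\nonumber\\
&=G_{\rm free}+\sum_{i<j}w_{ij}\,C_F\left(\Sigma_i+\Sigma_j+E_{ij}\right).\label{pair}
\end{align}
A color singlet quark-antiquark pair has $w=1$. Hence $C_F(\Sigma_i+\Sigma_j+E_{ij})$ is exactly the $\mathcal O(\alpha_s)$ correction to a \emph{meson} correlation function of the lines $i,j$, with open Dirac indexes, multiplied by the free propagators of the other lines.

That meson function is made finite by a factor $1+z_\Gamma$ for each bilinear, with $z_V=z_A=0$ and $z_S=z_P$. We choose the $z_\Gamma$ so as to obtain the $\overline{\rm MS}$ bilinears. Let $\hat z_{ij}$ act on the Dirac indexes of the pair $i,j$ with the eigenvalues $z_\Gamma$, and define the renormalized current by
\begin{equation}
c\otimes\theta\to\Big(1-\sum_{i<j}\frac{T_i\cdot T_j}{C_F}\otimes\hat z_{ij}\Big)\,c\otimes\theta\,.\label{ren}
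\end{equation}
This local counterterm includes the operator mixing. It adds $w_{ij}$ times the meson counterterms to each term of Eq.~(\ref{pair}), so Eq.~(\ref{pair}) holds for the renormalized functions.

For four lines in a color singlet, $(T_1+T_2)^2=(T_3+T_4)^2$. Thus $w_{12}=w_{34}$, and similarly $w_{13}=w_{24}$ and $w_{14}=w_{23}$. For the current $J$ we take $(\psi_1,\psi_2,\psi_3,\psi_4)=(u,Q,C\bar Q^T,C\bar d^T)$, and $\langle c|c\rangle=12$. The antitriplet diquark has $T_1\cdot T_2=-2/3$, so $w_{12}=1/2$. Color antisymmetry of the antidiquark gives $w_{13}=w_{14}=1/4$. Since the three weights add up to one, Eq.~(\ref{pair}) becomes
\begin{equation}
\boxed{\;G=12\left[\tfrac12\,G_{12|34}+\tfrac14\,G_{13|24}+\tfrac14\,G_{14|23}\right]+\mathcal O(\alpha_s^2)\;}\label{main}
\end{equation}
Here $G_{ij|kl}$ is the product of two independent meson correlation functions, each divided by $N_c=3$, contracted with $\theta$ at both ends.

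Equation (\ref{main}) also holds for the NLO coefficient of the quark condensate. To prove this, set $m_d=0$ and expand the difference of the two sides in $m_u$. We have just shown that the difference vanishes in perturbation theory for every $m_u$. At order $\alpha_sm_u^3$ its operator product expansion gives
\begin{equation}
\Delta C_{m^3}\,m_u^3+\Delta C_{\bar uu}\,\langle\bar uu\rangle_{\rm free}=0\,,\qquad
\langle\bar uu\rangle_{\rm free}=\frac{3m_u^3}{4\pi^2}\Big(1-\ln\frac{m_u^2}{\mu^2}\Big)\,.
\end{equation}
The coefficients of minimally subtracted operators contain no $\ln m_u$ \cite{JM}. Hence $\Delta C_{\bar uu}=0$, and likewise $\Delta C_{\bar dd}=0$.

The color argument applies as well to the LO terms with $\langle\alpha_sGG\rangle$ or $\qGq$. In the fixed-point gauge, $\langle G^aG^b\rangle\propto\delta^{ab}$ and $\langle\psi_iG^a\bar\psi_i\rangle\propto T_i^a$. A diagram therefore has the color factor $C_F$ if one line is involved and $T_i\cdot T_j$ if two are, which is all that Eq.~(\ref{pair}) needs. Under vacuum saturation, further factors of $\qq$ only add color neutral terms to the free propagators. The argument does not cover $\qGq^2$.

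Next we work out the Dirac structure. With Hermitian Euclidean $\gamma$ matrices, and up to an overall sign,
\begin{align}
\theta=(C\gamma_\mu)_{12}(C\gamma_\mu)_{34}
={}&C_{14}C_{32}-(C\gamma_5)_{14}(C\gamma_5)_{32}-\tfrac12(C\gamma_\mu)_{14}(C\gamma_\mu)_{32}\nonumber\\
&-\tfrac12(C\gamma_\mu\gamma_5)_{14}(C\gamma_\mu\gamma_5)_{32}\,.\label{fierz}
\end{align}
The same identity holds with $3\leftrightarrow4$, because $C\gamma_\mu$ is symmetric. No tensor bilinear appears.

Take $x$ along the fourth axis. Let $F_{\Gamma,\Gamma'}$ be the meson function of the pair $i,j$, equal to ${\rm tr}[\Gamma S_j(x)\Gamma'^\dagger S_i(-x)]$ at LO. Parity and rotations leave the following components ($k=1,2,3$, not summed):
\begin{gather}
F_{1,1}=-S,\quad F_{\gamma_k,\gamma_k}=V_\perp,\quad F_{\gamma_4,\gamma_4}=-V_\parallel,\quad F_{1,\gamma_4}=-Y,\nonumber\\
F_{\gamma_5,\gamma_5}=P,\quad F_{\gamma_k\gamma_5,\gamma_k\gamma_5}=-A_\perp,\quad F_{\gamma_4\gamma_5,\gamma_4\gamma_5}=A_\parallel,\quad F_{\gamma_5,\gamma_4\gamma_5}=-X,
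\end{gather}
with $F$ symmetric. Marking the second pair by a prime, we find
\begin{align}
G_{12|34}&=3V_\perp V_\perp'+V_\parallel V_\parallel'\,,\nonumber\\
G_{13|24},\;G_{14|23}&=SS'+PP'+XX'-YY'\nonumber\\
&\quad+\tfrac14\left(3V_\perp V_\perp'+V_\parallel V_\parallel'+3A_\perp A_\perp'+A_\parallel A_\parallel'\right).\label{Gx}
\end{align}
The first two pairings contain two heavy-light pairs. The third contains a heavy-heavy and a light-light pair.

Let $\sigma_S,\sigma_P$ be the scalar and pseudoscalar spectral densities per color, and $\sigma_V,\sigma_A$ the spin-one densities. Put $\xi_\pm=|\bar m_i\pm\bar m_j|/\sqrt t$ and $\dot D_t=dD_t/dr$. The Ward identities fix the spin-zero parts of the vector currents, so that
\begin{gather}
S=\int dt\,\sigma_SD_t\,,\qquad V_\perp=\int dt\Big[\sigma_VD_t-(\sigma_V+\xi_-^2\sigma_S)\frac{\dot D_t}{tr}\Big]\,,\nonumber\\
Y=-\int dt\,\xi_-\sigma_S\frac{\dot D_t}{\sqrt t}\,,\qquad V_\parallel=\int dt\Big[\xi_-^2\sigma_SD_t-3(\sigma_V+\xi_-^2\sigma_S)\frac{\dot D_t}{tr}\Big]\,.\label{KL}
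\end{gather}
The functions $P,A_\perp,X,A_\parallel$ follow by $(\sigma_S,\sigma_V,\xi_-)\to(\sigma_P,\sigma_A,\xi_+)$. A product in coordinate space is a two-body phase space integral in momentum space. We use the notation
\begin{equation}
\{K\}=\int\limits_{\sqrt t+\sqrt{t'}\le\sqrt s}\!\!dt\,dt'\,\frac{\sqrt{(s-t-t')^2-4tt'}}{16\pi^2s}\,K\,,\qquad\omega=\frac{s-t-t'}{2\sqrt{tt'}}\ge1\,.\label{conv}
\end{equation}
Contracting two transverse projectors gives $2+\omega^2$, a transverse and a longitudinal one gives $\omega^2-1$, and two longitudinal ones give $\omega^2$. The products $XX'$ and $YY'$ give a factor $\omega$. The spectral density of Eq.~(\ref{main}) is therefore
\begin{equation}
\rho_{2M}=\left\{6K_d^{Qq,Qq}+3K_c^{Qq,Qq}+3K_c^{QQ,qq}\right\},\label{rho2M}
\end{equation}
where the superscripts show the flavors of the two pairs, and
\begin{align}
K_d&=\mathcal V+(\xi_-\xi_-'\omega)^2\sigma_S\sigma_S'\,,\nonumber\\
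K_c&=\tfrac14(\mathcal V+\mathcal A)+\left(1-\tfrac12\xi_-\xi_-'\omega\right)^2\sigma_S\sigma_S'+\left(1+\tfrac12\xi_+\xi_+'\omega\right)^2\sigma_P\sigma_P'\,,\nonumber\\
\mathcal V&=(2+\omega^2)\sigma_V\sigma_V'+(\omega^2-1)\left(\xi_-^2\sigma_S\sigma_V'+\xi_-'^2\sigma_V\sigma_S'\right).\label{K}
\end{align}
The term $\mathcal A$ is the axial counterpart of $\mathcal V$. These formulas hold for any light quark masses.

One diagram remains at $\mathcal O(\alpha_s)$, in which the heavy pair annihilates into a gluon and is created again. Only the color octet vector component of the heavy pair contributes. Its color factor is ${\rm tr}(t^at^a)=8T_F$ with $T_F=1/2$, and its Dirac factor is $1/4$ by Eq.~(\ref{fierz}). The two heavy loops multiply $\sigma_V^{QQ}$ by $-2g_s^2T_F\,{\rm Re}\,\Pi\equiv\kappa\Delta_{\rm ann}$, where $\Pi$ is the one-loop vacuum polarization. We subtract the mixing with $\bar d\gamma^\mu t^au\,D^\nu G^a_{\mu\nu}$ by requiring $\Pi(0)=0$, which gives
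\begin{equation}
\Delta_{\rm ann}=-\frac14\Big[\frac83-v^2-\frac{v(3-v^2)}2\ln\frac{1+v}{1-v}\Big]\,,\qquad v=\sqrt{1-\frac{4m^2}t}\,.
\end{equation}

Now set $m_u=m_d=0$. For a heavy-light pair, $\xi_\pm=\xi=\bar m/\sqrt t$, and chiral symmetry gives
\begin{equation}
\sigma_{P,S}=\sigma_0\pm\tau_0\,,\qquad\sigma_{V,A}=\sigma_1\pm\tau_1\,,
\end{equation}
where $\sigma_{0,1}$ are perturbative and $\tau_{0,1}\propto\qq$. For the light-light pair only $X$ has a term linear in $\qq$. The axial Ward identity fixes it to be $X=-\qq/(3\pi^2r^3)$, with no radiative correction. Collecting the terms, we obtain the complete NLO spectral densities,
\begin{align}
\rho_0={}&\Big\{\tfrac{15}2\left[(2+\omega^2)\sigma_1\sigma_1'+2(\omega^2-1)\xi^2\sigma_0\sigma_1'+(\xi\xi'\omega)^2\sigma_0\sigma_0'\right]+6\sigma_0\sigma_0'\Big\}\nonumber\\
&+\Big\{3K_c^{QQ,qq}+2\kappa\Delta_{\rm ann}(2+\omega^2)\,\sigma_V^{QQ}(t)\,\sigma_V^{qq}(t')\Big\}\,,\label{rho0}\\
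\rho_3={}&12\Big\{(2+\omega^2)\sigma_1\tau_1'+(\omega^2-1)(\xi^2\sigma_0\tau_1'-\xi'^2\sigma_1\tau_0')+\xi\xi'\omega(1-\xi\xi'\omega)\sigma_0\tau_0'\Big\}\nonumber\\
&-\frac{\bar m\qq}{8\pi^2s}\int_{4m^2}^sdt\,\frac{(s-t)^2}t\,\sigma_P^{QQ}(t)\,.\label{rho3}
\end{align}
The products are to be expanded to first order in $\kappa$. All the meson densities are given in closed form in the appendix.

At a general scale, each scalar or pseudoscalar vertex acquires a factor $1+\frac34\kappa\ln(\mu^2/m^2)$. In the perturbative term, $SS'+PP'$ makes up a quarter of $G$ and has four such vertices, so $\rho_0$ acquires this factor once. In the condensate term, $XX'-YY'$ makes up half of $G$ and has two such vertices. The resulting factor is absorbed by $\qq(m)\to\qq(\mu)$.

We make two checks. First, at LO the propagators are $S_i=a_i\gamma_4+b_i$, with $a_Q=-\dot D_{m^2}$, $b_Q=mD_{m^2}$, $a_q=1/(2\pi^2r^3)$ and $b_q=-\qq/12$. All three pairings in Eq.~(\ref{Gx}) then equal $64(a_q^2a_Q^2+a_qa_Qb_qb_Q+b_q^2b_Q^2)$, as they must. With $\beta=\sqrt{1-4m^2/s}$ and $\mathcal If(s)=\frac1s\int_{4m^2}^sdt\,(s-t)f(t)$, the three terms give
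\begin{equation}
\rho_0^{\rm LO}=\frac{3}{32\pi^6}\,\mathcal I^3\big[(s-2m^2)\beta\big]\,,\qquad
\rho_3^{\rm LO}=-\frac{m\qq}{16\pi^4s}\int_{4m^2}^sdt\,(s-t)^2v\,,\label{LO}
\end{equation}
and $m^2\qq^2\beta/(3\pi^2)$. The last is the $\qq^2$ term of Ref.~\cite{Wang09}. The first two behave as $s^4\beta^{13}/(45045\pi^6)$ and $-m\qq s^2\beta^7/(105\pi^4)$ at threshold, and as $s^4/(15360\pi^6)$ and $-m\qq s^2/(48\pi^4)$ at large $s$. The double integrals of Ref.~\cite{Wang09} have the same limits.

Second, we test Eqs.~(\ref{pair}) and (\ref{ren}) at NLO on a baryon with one static quark, where all $w_{ij}=1/2$. Put $\Lambda=\ln(\mu r/2)-\psi(3)$, where $\psi$ is the digamma function. In units of $\kappa$, the relative correction is $\frac{17}4+\frac{\pi^2}3+\frac32\Lambda$ for a static-light pair \cite{BG}, $5+3\Lambda$ for a light scalar pair, and $\frac34$ for a light vector pair. The LO density is proportional to $E^5$, where $E$ is the residual energy, so $\Lambda\to\ln\frac\mu{2E}+\psi(6)-\psi(3)=\ln\frac{\mu}{2E}+\frac{47}{60}$. For the two kinds of light diquark, Eq.~(\ref{pair}) gives the relative corrections
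\begin{equation}
\kappa\Big[\frac{91}{10}+\frac{\pi^2}3+3\ln\frac\mu{2E}\Big]\,,\qquad\kappa\Big[\frac{29}5+\frac{\pi^2}3+\frac32\ln\frac\mu{2E}\Big]\,.
\end{equation}
These coincide with $\frac{\alpha_s}{4\pi}r_{\Lambda1}$ and $\frac{\alpha_s}{4\pi}r_{\Lambda2,\Sigma1}$ in Eq.~(21) of Ref.~\cite{GKY}, which come from a direct three-loop calculation.

With the usual ansatz of one pole plus a continuum above $s_0$, the sum rules for the pole residues and masses are
\begin{equation}
\lambda_Z^2e^{-M_Z^2/M^2}=\int_{4m^2}^{s_0}ds\,\rho_\pm e^{-s/M^2}\,,\qquad
M_Z^2=\frac{\int_{4m^2}^{s_0}ds\,s\,\rho_\pm e^{-s/M^2}}{\int_{4m^2}^{s_0}ds\,\rho_\pm e^{-s/M^2}}\,,\label{SR}
\end{equation}
where $M^2$ is the Borel parameter.

\section{Numerical results and discussions}

Write $\rho_n=\rho_n^{\rm LO}(1+\kappa k_n)$ for $n=0,3$. Expanding Eqs.~(\ref{rho0}) and (\ref{rho3}) about the threshold, as shown in the appendix, we find
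\begin{align}
k_0={}&\frac{3003\pi^2}{8192\,\beta}+\frac{21}8\Big[\psi(\tfrac{15}2)-\psi(3)-\ln(2\beta^2)\Big]+\frac{\pi^2}2+\frac{211}{48}+\frac34\ln\frac{\mu^2}{m^2}\nonumber\\
&-1.008\,\beta+\beta^2(1.133\ln\beta^2-4.487)+\mathcal O(\beta^3)\,,\nonumber\\
k_3={}&\frac{35\pi^2}{128\,\beta}+\frac98\Big[\psi(\tfrac92)-\psi(3)-\ln(2\beta^2)\Big]+\frac{\pi^2}4+\frac{21}{16}\nonumber\\
&-0.225\,\beta+\beta^2(1.556\ln\beta^2-2.898)+\mathcal O(\beta^3)\,.\label{k}
\end{align}
The leading terms are the Coulomb attraction between $Q$ and $\bar Q$. They come from $G_{14|23}$, and are absent if the correlation function is factorized into two heavy-light bilinears. The annihilation diagram contributes only $-1/6$ to $k_0$ at threshold.

The numbers below are hand estimates of the size of the new terms, and are not a new fit. We keep the central parameters of Ref.~\cite{Wang09}: $\qq=-(0.24\,{\rm GeV})^3$ and $\qGq=m_0^2\qq$ with $m_0^2=0.8\,{\rm GeV}^2$ at $\mu=1$ GeV, and the $s_0$ and $M^2$ shown in Table 1. We treat its values $m_c=1.35$ GeV and $m_b=4.8$ GeV as pole masses. We take $\kappa=0.16$ for charm and $0.09$ for bottom, corresponding to $\alpha_s\approx0.38$ and $0.21$. The higher condensates are the LO terms of Ref.~\cite{Wang09}, which can be written as
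\begin{align}
\rho_{H\pm}={}&\pm\frac{m\qGq}{32\pi^4}\int_{4m^2}^sdt\,v\nonumber\\
&+\frac{m^2\qq^2}{3\pi^2}\Big[\beta+\frac{d\beta}{ds}\Big(\frac{m_0^4s^2}{16M^6}-\frac{m_0^2}2-\frac{m_0^2s}{2M^2}\Big)\Big]\,.
\end{align}
We insert $\rho_{H\pm}$ into Eq.~(\ref{SR}) as it stands, without differentiating its explicit $M^2$ dependence, in the same way at LO and NLO. We use Eq.~(\ref{k}) for the $k_n$, and evaluate the integrals with the five positive nodes of the ten-point Gauss rule in $\sqrt{s-4m^2}$. Typically $\beta^2\approx0.3$ for bottom and $0.6$ for charm, so the truncation in Eq.~(\ref{k}) is cruder for charm.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline\hline
&$c\bar cq\bar q$, $J$&$c\bar cq\bar q$, $\eta$&$b\bar bq\bar q$, $J$&$b\bar bq\bar q$, $\eta$\\\hline
$s_0,\ M^2$ (GeV$^2$)&$24,\ 2.9$&$28,\ 3.0$&$138,\ 7.7$&$148,\ 7.9$\\\hline
$\rho_0^{\rm LO}$&$0.564\ (19.52)$&$1.413\ (21.55)$&$0.528\ (127.0)$&$1.447\ (132.6)$\\
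$\pm\rho_3^{\rm LO}$&$0.601\ (16.66)$&$-1.119\ (17.69)$&$0.639\ (119.2)$&$-1.255\ (122.1)$\\
$\rho_{H\pm}$&$-0.165\ (13.63)$&$0.706\ (14.01)$&$-0.167\ (106.3)$&$0.808\ (111.8)$\\\hline
$k_0\rho_0^{\rm LO}$&$6.64\ (19.31)$&$16.07\ (21.26)$&$8.55\ (126.3)$&$22.33\ (131.6)$\\
$\pm k_3\rho_3^{\rm LO}$&$3.46\ (16.08)$&$-6.27\ (16.95)$&$6.40\ (117.5)$&$-12.17\ (119.9)$\\\hline\hline
\end{tabular}
\caption{The Borel integral of each term divided by the total LO integral. The mean value of $s$ for that term (in GeV$^2$) is in brackets.}
\end{table}

Table 1 shows that the perturbative term is multiplied by $2.4$--$2.9$ and the quark condensate term by about $1.9$. The correction to the condensate term is thus comparable to its LO value, and correcting $\rho_0$ alone would misjudge the ratio of the two terms by nearly a factor of two.

The masses are shown in Table 2. In case I the terms $\rho_{H\pm}$ are left at LO. In case II they are multiplied by the same overall factor as the $\qq$ term. Case II is only a probe of their unknown radiative corrections.

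\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
&Ref.~\cite{Wang09}&LO&NLO, I&NLO, II&$\lambda_Z^{\rm NLO}/\lambda_Z^{\rm LO}$ (I, II)\\\hline
$c\bar cq\bar q$, $J$&$4.36\pm0.18$&$4.33$&$4.29$&$4.33$&$1.5,\ 1.6$\\
$c\bar cq\bar q$, $\eta$&$4.56\pm0.14$&$4.53$&$4.76$&$4.58$&$2.3,\ 1.9$\\
$b\bar bq\bar q$, $J$&$11.14\pm0.19$&$11.20$&$11.13$&$11.18$&$1.4,\ 1.4$\\
$b\bar bq\bar q$, $\eta$&$11.38\pm0.13$&$11.36$&$11.70$&$11.41$&$2.3,\ 1.7$\\\hline\hline
\end{tabular}
\caption{Estimates of the masses (in GeV) and of the change in the pole residues at fixed input parameters.}
\end{table}

Our LO masses lie within the uncertainties of Ref.~\cite{Wang09}. For the axial-axial current the NLO terms lower the masses by less than $0.1$ GeV, while the pole residues grow by $40$--$60\%$. For the vector-vector current $\rho_0$ and $\rho_3$ largely cancel at LO, and their unequal corrections upset the cancellation. In case I the masses rise by $0.2$--$0.3$ GeV, more than the uncertainties quoted in Ref.~\cite{Wang09}. The difference between cases I and II shows that this channel also needs the corrections to the dimension 5 and 6 terms. Since the NLO terms are large, higher orders and the choice of the heavy quark mass scheme may matter in all channels.

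Finally we ask whether the sum rules require a pole at all. Insert into Eq.~(\ref{rho2M}) the \emph{exact} hadronic spectral densities of the quark bilinears. The resulting function $\rho_{2M}(s)$ has three properties.
\begin{enumerate}
\item It is non-negative. The weights in Eq.~(\ref{main}) are positive, the meson densities are non-negative, and every coefficient in Eq.~(\ref{K}) is non-negative for $\omega\ge1$.
\item It is continuous in $s$, and so contains no term $\delta(s-M_Z^2)$. The meson densities are locally finite measures supported away from $t=0$, and the kernel of Eq.~(\ref{conv}) is continuous and vanishes on the boundary. Meson poles produce only thresholds, such as $D\bar D$, $D^*\bar D^*$, $\eta_c\pi$ and $J/\psi\rho$.
\item By section 2, its operator product expansion agrees with that of $\rho_+$ for the unit operator and $\qq$ through NLO, apart from the annihilation diagram. It also agrees at LO for $\langle\alpha_sGG\rangle$ and $\qGq$ and, under vacuum saturation, for $\qq^2$, $\qq\langle\alpha_sGG\rangle$, $\qq\qGq$ and $\qq^2\langle\alpha_sGG\rangle$.
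\end{enumerate}
The same holds for $\eta$, after the substitution $\psi_{1,4}\to\gamma_5\psi_{1,4}$ in Eq.~(\ref{fierz}).

These terms of the expansion are therefore matched by a positive continuum of two non-interacting mesonic systems, with no adjustable parameter and with the quark-exchange diagrams included. No criterion built from them alone can establish a tetraquark pole. This gives a constructive form to the conclusion of Ref.~\cite{LMS}. It does not show that $\rho_{2M}$ is the true spectral density, or that tetraquark states are absent. The values in Table 2 are resonance masses only if a resonance is assumed to dominate below $s_0$.

\section{Conclusion}

We have extended the QCD sum rules for the axial-axial and vector-vector type scalar $Q\bar Qu\bar d$ states to NLO in both the perturbative term and the quark condensate term. The results, Eqs.~(\ref{rho0}) and (\ref{rho3}), include all non-factorizable diagrams and are exact in the heavy quark mass. Our estimates indicate that the axial-axial masses are stable at fixed parameters, that the vector-vector masses are sensitive to radiative corrections, and that all the pole residues increase substantially. We have not computed the corrections to the higher condensates, evaluated the hidden strange channels, or redetermined the Borel windows. Equation (\ref{pair}) holds for any number of distinguishable quarks, any masses and any Dirac structure, so it can be applied to other tetraquark and pentaquark currents.

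\section*{Appendix}

\noindent{\it Meson spectral densities.} These are known results, written per color at $\mu=m$. For a heavy-light pair \cite{Broadhurst,Gelhausen}, with $z=m^2/t$ and $u=1-z$,
\begin{gather}
\sigma_0=\frac{tu^2}{8\pi^2}\left[1+\kappa(f_0+2)\right],\qquad\sigma_1=\frac{tu^2(2+z)}{24\pi^2}\left[1+\kappa f_1\right],\nonumber\\
f_0=\frac94+2{\rm Li}_2(z)+\ln z\ln u-\Big(\frac52-z\Big)\ln u+\Big(\frac32-z-\frac zu\Big)\ln z\,,\nonumber\\
f_1=2{\rm Li}_2(z)+\ln z\ln u-\frac{4+5z}{2(2+z)}\ln u-\frac{z(5+4z-5z^2)}{2u^2(2+z)}\ln z+\frac{6-9z-5z^2}{4u(2+z)}\,.
\end{gather}
The condensate terms \cite{JL,Gelhausen}, expressed through the pole mass, are
\begin{align}
\tau_0&=-\frac{m\qq}3\Big[\Big(1+\frac{5\kappa}2\Big)\delta(t-m^2)-\frac{3\kappa}{2t}\,\Theta(t-m^2)\Big]\,,\nonumber\\
\tau_1&=-\frac{m\qq}3\Big[\Big(1-\frac\kappa2\Big)\delta(t-m^2)+\frac{\kappa m^2}{2t^2}\,\Theta(t-m^2)\Big]\,.
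\end{align}
For the light-light pair, $\xi_\pm=0$ and
\begin{equation}
\sigma_{S,P}^{qq}=\frac t{8\pi^2}\Big[1+\kappa\Big(\frac{17}4-\frac32\ln\frac t{m^2}\Big)\Big]\,,\qquad\sigma_{V,A}^{qq}=\frac t{12\pi^2}\Big[1+\frac34\kappa\Big]\,.
\end{equation}
For the heavy-heavy pair \cite{RRY,HH}, $\xi_-=0$, $\xi_+=2\bar m/\sqrt t$ and
\begin{align}
\sigma_S^{QQ}&=\frac{tv^3}{8\pi^2}[1+\kappa(\Delta_S+2)]\,,&\Delta_S&=B+\frac{3+34v^2-13v^4}{16v^3}L+\frac{21v^2-3}{8v^2}\,,\nonumber\\
\sigma_P^{QQ}&=\frac{tv}{8\pi^2}[1+\kappa(\Delta_P+2)]\,,&\Delta_P&=B+\frac{19+2v^2+3v^4}{16v}L+\frac{21-3v^2}8\,,\nonumber\\
\sigma_V^{QQ}&=\frac{tv(3-v^2)}{24\pi^2}[1+\kappa\Delta_V]\,,&\Delta_V&=B+\frac{33+22v^2-7v^4}{8v(3-v^2)}L+\frac{15-9v^2}{4(3-v^2)}\,,\nonumber\\
\sigma_A^{QQ}&=\frac{tv^3}{12\pi^2}[1+\kappa\Delta_A]\,,&\Delta_A&=B+\frac{21+59v^2+19v^4-3v^6}{32v^3}L\nonumber\\
&&&\quad+\frac{3v^4+30v^2-21}{16v^2}\,,
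\end{align}
where $p=(1-v)/(1+v)$, $L=-\ln p$ and
\begin{equation}
B=\frac{1+v^2}v\Big[4{\rm Li}_2(p)+2{\rm Li}_2(-p)+L\ln\frac{(1+v)^3}{8v^2}\Big]-3\ln\frac4{1-v^2}-4\ln v\,.
\end{equation}

\noindent{\it Threshold expansion.} The threshold expansion corresponds term by term to the expansion at large $R=mr$. We denote the relative correction to a function $f$ by $\kappa\,\delta f$, keep terms through $1/R$, and put
\begin{equation}
\Lambda=\ln\frac R2-\psi(3)\,,\qquad\Phi=\frac{\pi^2}3+\frac94+\frac32\Lambda\,.
\end{equation}

For a heavy-light pair,
\begin{equation}
f_0\simeq\frac{13}4+\frac{\pi^2}3-\frac32\ln u-3u\,,\qquad f_1\simeq\frac94+\frac{\pi^2}3-\frac32\ln u+u\Big(\frac43\ln u-\frac{28}9\Big)\,.
\end{equation}
Set $\sqrt t=m(1+y)$, so that $u\simeq2y-3y^2$. The measures $dt\,D_t$ times $\sigma_0,\xi\sigma_0,\xi^2\sigma_0,\sigma_1$ are proportional to $y^2(1+cy)e^{-yR}dy$ with $c=\frac12,-\frac12,-\frac32,-\frac16$ respectively. Equation (\ref{KL}) then gives
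\begin{align}
\delta P&=\Phi+3-\frac{12}R\,,&\delta X&=\Phi+2-\frac{21}{2R}\,,\nonumber\\
\delta V_\perp&=\Phi-\frac{8\Lambda+8}R\,,&\delta V_\parallel&=\Phi+1-\frac{12}R\,,
\end{align}
and the same for their chiral partners. The parts of $V_\perp,V_\parallel,X$ proportional to $\qq$ have the relative corrections $-\frac12$, $\frac12$ and $\frac32-\frac3R$.

For the heavy-heavy pair, each $\Delta$ is $\pi^2(1+v^2)/(2v)$ plus a remainder. To the order needed, the remainders for $S,A,P,V$ are
\begin{equation}
-1\,,\quad-2\,,\quad-3+v^2\Big(\frac83\ln8v^2-\frac{110}9\Big)\,,\quad-4+v^2\Big(\frac83\ln8v^2-\frac{86}9\Big)\,.
\end{equation}
Set $\sqrt t=m(2+y)$, so that $v^2\simeq y-\frac34y^2$. In the perturbative part of $G_{14|23}$ the common measure is $y^{1/2}(1+\frac{11}8y)e^{-yR}dy$. The channels $S,P,V,A$ and the spin-zero part of the axial current enter with the weights
\begin{equation}
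v^2\,,\quad1\,,\quad\frac{3-v^2}4+\frac3{4R}\,,\quad\frac{v^2}2\,,\quad\frac{1-v^2}4+\frac3{4R}\,,
\end{equation}
and with the corrections $\Delta_S+2$, $\Delta_P+2$, $\Delta_V$, $\Delta_A$ and $\Delta_P$. The light pair adds $\frac12(5+3\Lambda)+\frac38$. In the condensate part, $\Delta_P+1$ is averaged with $y^{1/2}(1+\frac78y)e^{-yR}dy$.

For the perturbative term we obtain
\begin{align}
\delta G_{12|34}&=\tfrac32\delta V_\perp+\tfrac12\delta V_\parallel=2\Phi+\tfrac12-(12\Lambda+18)/R\,,\nonumber\\
\delta G_{13|24}&=\delta P+\tfrac12\delta G_{12|34}=2\Phi+\tfrac{13}4-(6\Lambda+21)/R\,,\nonumber\\
\delta G_{14|23}&=\pi^{3/2}\sqrt R\left(1+\tfrac7{16R}\right)+\tfrac12+\tfrac32\Lambda-\left(4\Lambda+\tfrac{119}{12}\right)/R\,,
\end{align}
and the annihilation diagram adds $-\frac16+\frac{13}{24R}$ to $\delta G$. For the condensate term we obtain
\begin{align}
\delta G_{12|34}&=\tfrac32\left(\delta V_\perp-\tfrac12\right)-\tfrac12\left(\delta V_\parallel+\tfrac12\right)=\Phi-\tfrac32-(12\Lambda+6)/R\,,\nonumber\\
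\delta G_{13|24}&=\delta X+\tfrac32-\tfrac3R=\Phi+\tfrac72-\tfrac{27}{2R}\,,\nonumber\\
\delta G_{14|23}&=\pi^{3/2}\sqrt R\left(1+\tfrac{15}{16R}\right)-2-\left(4\Lambda+\tfrac{41}3\right)/R\,.
\end{align}
These are added with the weights $\frac12,\frac14,\frac14$.

The LO functions behave as $D_{4m^2}R^{-\nu}(1+h/R)$, with $(\nu,h)=(\frac{15}2,\frac{57}{16})$ for the perturbative term and $(\frac92,\frac{33}{16})$ for the condensate term. Inverting the Laplace transform in $\varepsilon=\sqrt s/m-2\simeq\beta^2+\frac34\beta^4$ maps a term of $\delta G$ to a term of $k_n$ according to
\begin{equation}
R^{-\gamma}\to\varepsilon^\gamma\,\frac{\Gamma(\nu)}{\Gamma(\nu+\gamma)}\Big[1-\frac{h\gamma\,\varepsilon}{\nu(\nu+\gamma)}+\cdots\Big]\,.
\end{equation}
The logarithms follow by differentiating with respect to $\gamma$. This gives Eq.~(\ref{k}).

\end{document}
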